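\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb R^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\px}{\psi_{(\xi)}}
\newcommand{\uxx}{u_{(\xi)(\xi)}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Degenerate Bellman equations: a proof with one barrier]{Interior regularity of degenerate Bellman equations with constant coefficients: a proof with one barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of W.~Zhou's interior regularity theorems for degenerate Bellman equations that have constant coefficients and are invariant under orthogonal conjugation of the Hessian. Lipschitz payoffs give a locally Lipschitz value function. If in addition the running payoff is semiconvex and the terminal payoff is $C^{1,1}$, the value function is locally $C^{1,1}$ and is the unique solution of the Dirichlet problem. The original proof uses first and second quasiderivatives of the controlled process and switches between two barriers. Here both weighted derivative estimates follow from the classical maximum principle and one explicit barrier, valid in the whole domain. We also show that the weak nondegeneracy hypothesis is redundant, and we correct a convexity assertion in the original statement.
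\end{abstract}

\maketitle

\section{Introduction}

Our subject is the interior $C^{0,1}$ and $C^{1,1}$ regularity of solutions of degenerate Bellman equations with constant coefficients. The theorems are due to Zhou \cite{Z1}, and our aim is to simplify their proof.

A controller steers the process $dx_t=\sigma^{\alpha_t}dw_t+b^{\alpha_t}dt$ until it leaves a bounded domain $D\subset\Rd$. A running payoff $f^\alpha$ is collected on the way and a terminal payoff $g$ at the exit, both discounted at the rate $c^\alpha\ge0$. The best expected payoff $v$ should solve
\begin{equation}\tag{\bf B}\label{B}
\left\{
\begin{array}{rcll}
\displaystyle\sup_{\alpha\in A}\big[(a^\alpha)_{ij}v_{x^ix^j}+(b^\alpha)_iv_{x^i}-c^\alpha v+f^\alpha\big]&=&0&\text{in }D,\\
v&=&g&\text{on }\partial D,
\end{array}
\right.
\end{equation}
where $a^\alpha=\frac12\sigma^\alpha(\sigma^\alpha)^*$ may be singular.

For uniformly elliptic equations, classical solvability goes back to Evans \cite{Ev} and Krylov \cite{K83}. In the degenerate case, Krylov's global $C^{1,1}$ estimates have been reproved analytically for Hessian equations \cite{ITW} and for the complex Monge--Amp\`ere equation \cite{DS}; see also \cite{Iv} for first order estimates and \cite{PR} for nondegenerate invariant equations. The global theory needs boundary data of class $C^{3,1}$. With data that are only $C^{0,1}$ or $C^{1,1}$, one has to look for interior estimates.

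The interior gradient estimate for $b^\alpha=0$ and $c^\alpha=0$ was obtained by Krylov \cite{K93} with PDE methods (we rely on \cite{Z1} for the description of that paper). Zhou \cite{Z1} added the lower order terms and proved the second derivative estimate by the probabilistic method of quasiderivatives, for which see also \cite{K04,Z0}. He applied it to Monge--Amp\`ere and Hessian equations in \cite{Z2,Z3}. We know of no other proof of the second derivative estimate in this generality.

Under Assumptions \ref{a1} and \ref{a2} below, we prove the following.
\begin{itemize}
\item Lipschitz payoffs give $v\in C^{0,1}_{loc}(D)\cap C(\bar D)$, with the bound \eqref{e1}.
\item If also $g\in C^{1,1}$ and the $f^\alpha$ are uniformly semiconvex, then $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, with the bounds \eqref{e3}, and $v$ is the unique solution of \eqref{B} in this class.
\item The weak nondegeneracy assumed in \cite{Z1} holds automatically.
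\end{itemize}
One assertion of \cite[Theorem 2.3]{Z1}, the convexity of the function \eqref{e2}, is false without a concavity hypothesis on the defining function of $D$. We prove it under that hypothesis, which is necessary; see Remark \ref{correction}.

The possibility of an analytic proof is suggested in \cite{Z1}. A translation of the argument given there would still carry two barriers, a procedure for gluing them, and several auxiliary variables besides the point $x$ and the direction $\xi$. Our proof has one barrier and only the variables $(x,\xi)$. It needs no quasiderivative processes, moment bounds, changes of time or measure, or dynamic programming principle. Apart from It\^o's formula and textbook elliptic theory, we quote two results: the classical solvability of uniformly elliptic Bellman equations, which \cite{Z1} also uses, and Bony's maximum principle, for uniqueness.

Several ingredients are borrowed. The operator $\cL$ of Section \ref{sL} is the generator of Zhou's first quasiderivative with its Girsanov drift removed. The matrix \eqref{E} comes from \cite[Lemma 7.1]{Z1}, and a power weight with exponent close to one occurs in \cite[Lemma 7.2]{Z1}. Differentiation along rotations goes back at least to \cite{CNS}, and is central in \cite{ITW}. Adding $u^2$ or $|u_x|^2$ to a test function is Bernstein's device, and varying the direction at a maximum point is familiar from tensor maximum principles \cite{An}. What we contribute is the global barrier of Lemma \ref{barrier}, and the observation that the first order condition in $\xi$ at a maximum point does the work of Girsanov's theorem.

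Section \ref{sS} contains the statements, and Section \ref{sO} describes the rest of the paper.

We keep the notation of \cite{Z1}. Repeated indices are summed, $u_x$ and $u_{xx}$ are the gradient and the Hessian, and
\[
u_{(\xi)}=u_{x^i}\xi^i,\qquad u_{(\xi)(\eta)}=u_{x^ix^j}\xi^i\eta^j,
\]
with the same convention for third derivatives. A star denotes transposition, and $\|\sigma\|^2=\tr\sigma\sigma^*$. The norms in $C^k(\bar D)$ and $C^{k,1}(\bar D)$ are $|\cdot|_{k,D}$ and $|\cdot|_{k,1,D}$. The sets of symmetric and of orthogonal $d\times d$ matrices are $\mathbb S^d$ and $\mathbb O^d$. Constants $K$ and $N$ without an index may change from line to line.

\section{Statement of main theorems}\label{sS}

Let $A$ be a separable metric space, on which a $d\times d_1$ matrix $\sigma^\alpha$, a vector $b^\alpha\in\Rd$ and a number $c^\alpha\ge0$ are given as continuous functions. Let $w_t$ be a $d_1$-dimensional Wiener process relative to a complete filtration, and let $\mathfrak A$ be the set of progressively measurable $A$-valued processes. The bounded domain $D$ is given by a function $\psi\in C^3(\Rd)$:
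\begin{equation}\label{domain}
D=\{\psi>0\},\qquad|\psi_x|\ge1\ \text{ on }\partial D.
\end{equation}
We fix $K_0\ge1$ that bounds $|\psi|_{3,D}$, $\|\sigma^\alpha\|$, $|b^\alpha|$ and $c^\alpha$. The payoffs $f^\alpha(x)$ and $g(x)$ are bounded Borel functions on $A\times D$ and $\partial D$.

For $\alpha\in\mathfrak A$ and $x\in\bar D$ put
\[
x_t=x+\int_0^t\sigma^{\alpha_s}dw_s+\int_0^tb^{\alpha_s}ds,\qquad\phi_t=\int_0^tc^{\alpha_s}ds,
\]
and let $\tau$ be the first exit time of $x_t$ from $D$. The value function is
\[
v(x)=\sup_{\alpha\in\mathfrak A}v^\alpha(x),\qquad v^\alpha(x)=E\Big[g(x_\tau)e^{-\phi_\tau}+\int_0^\tau f^{\alpha_t}(x_t)e^{-\phi_t}dt\Big].
\]
We write $L^\alpha u=\tr(a^\alpha u_{xx})+(b^\alpha,u_x)$ and $F[u]=F(u_{xx},u_x,u,x)$, where
\[
F(\gamma,p,z,x)=\sup_{\alpha\in A}\big[\tr(a^\alpha\gamma)+(b^\alpha,p)-c^\alpha z+f^\alpha(x)\big].
\]
Finally,
\[
\mu(\xi)=\inf_{\zeta:(\xi,\zeta)=1}\ \sup_{\alpha\in A}(a^\alpha\zeta,\zeta),\qquad\mu=\inf_{|\xi|=1}\mu(\xi).
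\]

\begin{assumption}\label{a1}
$L^\alpha\psi\le-1$ in $D$ for all $\alpha\in A$.
\end{assumption}

\begin{assumption}\label{a2}
$F(q^*\gamma q,p,z,x)=F(\gamma,p,z,x)$ for all $q\in\mathbb O^d$ and all $(\gamma,p,z,x)\in\mathbb S^d\times\Rd\times\mathbb R\times D$.
\end{assumption}

In \cite{Z1} the second assumption has a supremum over $q$ on the left. The two forms are equivalent because $\mathbb O^d$ is a group. In the theorems, $N$ depends only on $K_0$, $d$, $d_1$ and $D$.

\begin{theorem}\label{t1}
If Assumption \ref{a1} holds, then $v$ is well defined and
\[
|v|\le|g|_{0,\partial D}+\psi\sup_{\alpha\in A}|f^\alpha|_{0,D}\quad\text{in }D.
\]
\end{theorem}

\begin{theorem}\label{t2}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $|f^\alpha|_{0,1,D}\le K_0$ for all $\alpha$ and $|g|_{0,1,\partial D}\le K_0$. Then $v\in C^{0,1}_{loc}(D)\cap C(\bar D)$, and almost everywhere in $D$
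\begin{equation}\label{e1}
|v_{(\xi)}|\le N\Big(|\xi|+\frac{|\px|}{\psi^{1/2}}\Big)\quad\text{for all }\xi\in\Rd.
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
Let Assumptions \ref{a1} and \ref{a2} hold. Suppose that $g$ is given on $\bar D$ with $|g|_{1,1,D}\le K_0$. Suppose also that, for all $\alpha$, $|f^\alpha|_{0,1,D}\le K_0$ and $f^\alpha+K_0|x|^2$ is convex on every segment in $D$. Then $\mu>0$, $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, and almost everywhere in $D$
\begin{equation}\label{e3}
-N\Big(|\xi|^2+\frac{\px^2}{\psi}\Big)\le v_{(\xi)(\xi)}\le\frac{N}{\mu(\xi/|\xi|)}\,\frac{|\xi|^2}{\psi}\quad\text{for all }\xi\ne0.
\end{equation}
The function $v$ satisfies $F[v]=0$ a.e.\ in $D$ and $v=g$ on $\partial D$, and no other function in $C^{1,1}_{loc}(D)\cap C(\bar D)$ does. Moreover, for every $\kappa>0$,
\begin{equation}\label{e2}
v+N\Big[|x|^2+\psi\Big(\log\frac\psi\kappa-1\Big)\Big]
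\end{equation}
is convex on each segment in $\{0<\psi\le\kappa\}$ along which $\psi$ is concave.
\end{theorem}

\begin{remark}\label{correction}
In \cite{Z1} the convexity of \eqref{e2} is deduced from the lower bound in \eqref{e3} with no condition on $\psi$. However,
\begin{equation}\label{log}
\Big[|x|^2+\psi\Big(\log\frac\psi\kappa-1\Big)\Big]_{(\xi)(\xi)}=2|\xi|^2+\frac{\px^2}\psi+\psi_{(\xi)(\xi)}\log\frac\psi\kappa .
\end{equation}
If $\psi_{(\xi)(\xi)}>0$ at some point of $D$, the last term tends to $-\infty$ near that point as $\kappa\to\infty$. As $v\in C^{1,1}_{loc}$, no $N>0$ then works for all $\kappa$.

Taking $\kappa$ small does not help. On the planar annulus $1<|x|<2$, take $\psi=(|x|-1)(2-|x|)$, $L^\alpha=\Delta$, $c^\alpha=0$, $f^\alpha=4$ and $g=-|x|^2$. All the hypotheses hold for a suitable $K_0$, and $v=-|x|^2$. For any $N\ge0$ and $\kappa>0$, the second derivative of \eqref{e2} in the angular direction is negative near $|x|=1$. The lower bound in \eqref{e3} is the form of semiconvexity that holds for every $\psi$.
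\end{remark}

\section{Outline and strategy of the proof of Theorems \ref{t1}--\ref{t3}}\label{sO}

Theorem \ref{t1} is proved in Section \ref{s1}. Section \ref{sR} reduces the other two theorems to a priori estimates for a smooth solution $u$ of a smooth equation.

We view $u_{(\xi)}$ and $\uxx$ as functions of $(x,\xi)$. On $\partial D$ they are controlled only for tangential $\xi$. We therefore compare them with a barrier
\[
B=\beta(\psi)|\xi|^2+\frac{\px^2}{h(\psi)},\qquad\beta(0)>0,\quad h(0)=0,
\]
which blows up at $\partial D$ in every other direction. At an interior maximum point of a test function, we may let $\xi$ vary with $x$ as we please. Dilations and rotations are compatible with the equation, and Section \ref{sL} records their effect.

The barrier is chosen in Section \ref{sB}. The dilation that offsets the singularity of $1/h$ is affordable if $\beta h'$ is small. Differentiating $\px$ also produces the vector $\psi_{xx}\xi$. Near $\partial D$ it can be cancelled by a rotation and a further dilation. Elsewhere it has to be absorbed, and this requires $h\beta'$ to be large. Both demands are met by taking for $\beta$ a nearly linear concave power and solving $\beta h'=\ve$.

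The resulting barrier is a supersolution up to one square. In Section \ref{sP} this square is absorbed by adding $u^2$ to $u_{(\xi)}$, and $|u_x|^2|\xi|^2$ to $-\uxx$. Sections \ref{s2} and \ref{s3} pass to the limit.

\section{Proof of Theorem \ref{t1}}\label{s1}

Let $\tau'\le\tau$ be a stopping time. It\^o's formula and Assumption \ref{a1} give $E(\tau\wedge T-\tau'\wedge T)\le E\psi(x_{\tau'\wedge T})$. Letting $T\to\infty$, first with $\tau'=0$ and then in general, we get
\begin{equation}\label{exit}
E\tau\le\psi(x),\qquad E(\tau-\tau')\le E\psi(x_{\tau'}).
\end{equation}
The first inequality proves the theorem. It also shows that the value function $\tilde v$ of another pair of payoffs $\tilde f^\alpha,\tilde g$ satisfies
\begin{equation}\label{stab}
|v-\tilde v|\le|g-\tilde g|_{0,\partial D}+\psi\sup_{\alpha\in A}|f^\alpha-\tilde f^\alpha|_{0,D}.
\end{equation}

\section{Reduction to derivative estimates}\label{sR}

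We first state the a priori estimates. Let $D$ and $\psi$ be as in \eqref{domain}, let $G(\gamma,p,z,x)$ be smooth, let $g\in C^2(\bar D)$, and let $u\in C^2(\bar D)\cap C^4(D)$ satisfy
\[
G(u_{xx},u_x,u,x)=0\ \text{ in }D,\qquad u=g\ \text{ on }\partial D.
\]
Evaluating the derivatives of $G$ along $u$, put
\[
a=G_\gamma,\qquad b=G_p,\qquad c=-G_z,\qquad L=a_{ij}\partial_{x^i}\partial_{x^j}+b_i\partial_{x^i}.
\]
We consider three conditions.
\begin{enumerate}
\item[(G1)] In $D$ we have $a\ge0$, $c\ge0$ and $L\psi\le-1$. The quantities $|\psi|_{3,D}$, $|g|_{1,D}$, $\|a\|$, $|b|$, $c$, $|G_x|$ and $|(L-c)u|$ are at most $K_1$.
\item[(G2)] $G(q^*\gamma q,p,z,x)=G(\gamma,p,z,x)$ for all $q\in\mathbb O^d$.
\item[(G3)] $|g|_{2,D}\le K_2$, and $G+K_2|x|^2$ is locally convex in $(\gamma,p,z,x)$.
\end{enumerate}

\begin{proposition}\label{apriori}
{\rm(i)} Under {\rm(G1)} and {\rm(G2)}, $u$ satisfies \eqref{e1} with $N=N(K_1,d)$.

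{\rm(ii)} Under {\rm(G1)--(G3)}, with $N=N(K_1,K_2,d)$,
\[
|u-g|\le N\psi,\qquad|u_x|\le N,\qquad\uxx\ge-N\Big(|\xi|^2+\frac{\px^2}\psi\Big).
\]
\end{proposition}

The proof occupies Sections \ref{sL}--\ref{sP} and uses nothing else from this section. We now return to the control problem and draw the consequences.

\begin{lemma}\label{mu}
Under Assumptions \ref{a1} and \ref{a2}, for all unit vectors $\xi$ and $\zeta$,
\[
\mu(\xi)=\mu=\sup_{\alpha\in A}(a^\alpha\zeta,\zeta)\in[1/N,N],\qquad N=N(K_0,d).
\]
\end{lemma}

\begin{proof}
The supremum equals $\lim_{s\to\infty}F(s\zeta\zeta^*,0,0,x)/s$, so it has the same value $m\le K_0^2$ for all unit $\zeta$. Hence $\mu(\xi)=\inf_{(\xi,\zeta)=1}m|\zeta|^2=m$, and $a^\alpha\le mI$. At a maximum point of $\psi$, Assumption \ref{a1} gives $1\le-\tr(a^\alpha\psi_{xx})\le Nm$.
\end{proof}

We use the following classical theorem \cite{Ev,K83,Sa}. \emph{Consider a Bellman equation in a bounded $C^3$ domain $U$. Suppose that its coefficients are constant and uniformly bounded, that it is uniformly elliptic with $c^\alpha\ge0$, and that its free terms are bounded in $C^{0,1}(\bar U)$. Then for boundary values in $C^3(\bar U)$ it has a solution in $C^2(\bar U)$.} If the operator is smooth, the solution is smooth in $U$ \cite[Lemma 17.16]{GT}. No quantitative information from these results is needed.

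Write $D_\delta=\{\psi>\delta\}$.

\begin{lemma}\label{approx}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $g$ be defined on $\Rd$. Suppose that $|f^\alpha|_{0,1,D}$ and $|g|_{0,1,\Rd}$ are at most $K_0$, that $|g|_{1,1,\Rd}\le K_2$, and that each $f^\alpha+K_2|x|^2$ is convex on segments in $D$. Then for small $\delta>0$ there is $u^\delta\in C^2(\bar D_\delta)$ that satisfies \eqref{e1} and \eqref{e3} in $D_\delta$, with $\psi-\delta$ in place of $\psi$, and such that
\[
|u^\delta_x|\le N,\quad|u^\delta-g|\le N\psi\ \text{ in }D_\delta,\qquad|F[u^\delta]|+|u^\delta-v|\le N\delta\ \text{ in }D_{2\delta}.
\]
The constants depend only on $K_0$, $K_2$ and $d$, and the one in \eqref{e1} does not depend on $K_2$.
\end{lemma}

\begin{proof}
\emph{Construction.} Mollify $F$ in all its variables with a radial kernel supported in a ball of radius $\delta^2$. Add $\delta^2\tr\gamma$ and call the result $G$. For small $\delta$ it is defined for $x\in\bar D_\delta$. It inherits from $F$ the invariance (G2), the Lipschitz bound in $x$, and the convexity in (G3). Let $g^\delta$ be the mollification of $g$ at scale $\delta$.

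Put $X=(\gamma,p,z)$, and let $\Lambda$ be the closed convex hull of the functionals
\[
X\mapsto\tr\big((a^\alpha+\delta^2I)\gamma\big)+(b^\alpha,p)-c^\alpha z,\qquad\alpha\in A.
\]
The function $G$ is convex in $X$, and $|G-\max_{\ell\in\Lambda}\ell(X)|\le K=K(K_0,d)$. It follows that $G_X\in\Lambda$ and that
\begin{equation}\label{legendre}
G(X,x)=\max_{\ell\in\Lambda}\big[\ell(X)+f^\ell(x)\big],\qquad f^\ell(x):=\inf_X\big[G(X,x)-\ell(X)\big],
\end{equation}
with the maximum attained at $\ell=G_X(X,x)$. Here $|f^\ell|\le K$, and $f^\ell$ is $K_0$-Lipschitz. Thus $G$ is a uniformly elliptic Bellman operator. The theorem quoted above gives a solution $u=u^\delta\in C^2(\bar D_\delta)\cap C^\infty(D_\delta)$ of $G=0$ with boundary values $g^\delta$.

\emph{Estimates.} By \eqref{legendre}, $|(L-c)u|\le K$. Since $G_X\in\Lambda$, we have $L\psi\le-1+\delta^2\Delta\psi\le-1/2$ for small $\delta$. So Proposition \ref{apriori} applies in $D_\delta$, with defining function $2(\psi-\delta)$, boundary data $g^\delta$ and $K_1=K_1(K_0,d)$. It gives \eqref{e1}, the lower bound in \eqref{e3}, and the bounds on $u_x$ and $u-g$.

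In particular, $S=u_{xx}+N(\psi-\delta)^{-1}I\ge0$ for a suitable $N$. The equation gives $\tr((a^\alpha+\delta^2I)u_{xx})\le N$, and so $\tr(a^\alpha S)\le N/(\psi-\delta)$ for every $\alpha$. If $\zeta$ is a unit eigenvector for the largest eigenvalue $\lambda$ of $S$, then $\lambda(a^\alpha\zeta,\zeta)\le\tr(a^\alpha S)$. Taking the supremum over $\alpha$ and using Lemma \ref{mu}, we obtain the upper bound in \eqref{e3}. Consequently $\|u_{xx}\|\le N/\delta$ in $D_{2\delta}$, where therefore
\[
|F[u]|\le N\delta^2+\delta^2|\Delta u|\le N\delta.
\]

\emph{Comparison with $v$.} Let $x\in D_{2\delta}$ and $\alpha\in\mathfrak A$, and let $\tau'$ be the exit time from $D_{2\delta}$. We have $|g-g^\delta|\le N\delta$, $|u-g^\delta|\le N\delta$ on $\partial D_{2\delta}$, and $E(\tau-\tau')\le2\delta$ by \eqref{exit}. It\^o's formula, applied to $u$ on $[0,\tau']$ and to $g^\delta$ on $[\tau',\tau]$, yields
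\[
\Big|v^\alpha(x)-u(x)-E\int_0^{\tau'}H^{\alpha_t}(x_t)e^{-\phi_t}dt\Big|\le N\delta,\qquad H^\alpha:=(L^\alpha-c^\alpha)u+f^\alpha.
\]
Since $\sup_\alpha H^\alpha=F[u]\le N\delta$ and $E\tau'\le K_0$, we get $v\le u+N\delta$.

The functions $H^\alpha$ are equicontinuous on $\bar D_{2\delta}$. So there are $\rho>0$ and a Borel map $\hat\alpha:\bar D_{2\delta}\to A$ with finitely many values such that $H^{\hat\alpha(y)}\ge F[u]-\delta$ within distance $\rho$ of $y$. Starting from $y=x$, use the control $\hat\alpha(y)$ until $|x_t-y|=\rho$, then reset $y$ to the current position and repeat. After $\tau'$ use any fixed control. The switching times cannot accumulate, because the coefficients are bounded. For this policy $H^{\alpha_t}(x_t)\ge-N\delta$ on $[0,\tau')$, and hence $v\ge u-N\delta$.
\end{proof}

\section{The extended operator and auxiliary identities}\label{sL}

In Sections \ref{sL}--\ref{sP} we work in the setting of Proposition \ref{apriori} and assume (G1) and (G2). Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma=a^{1/2}$, so that $Lw=w_{(\sigma_k)(\sigma_k)}+w_{(b)}$. Since $(L-c)\psi\le-1$, the maximum principle gives
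\begin{equation}\label{mp}
|w|\le|w|_{0,\partial D}+\psi\sup_D|(L-c)w|,\qquad w\in C^2(D)\cap C(\bar D).
\end{equation}
Applying this to $u$, and differentiating the equation once, we find
\begin{equation}\label{basic}
|u|+|Lu|\le N(K_1),\qquad(L-c)u_{(\xi)}=-(G_x,\xi).
\end{equation}
Whenever $L$ is applied, $\xi$ is held fixed.

Fix a point $(x,\xi)\in D\times\Rd$, a number $r$ and a skew-symmetric matrix $P$, and put $J=rI+P$. For a $C^2$ function $w(x,\xi)$, let $\partial_kw$ and $\partial_k^2w$ be the first and second derivatives at $s=0$ of $w(x+s\sigma_k,\xi+sJ\sigma_k)$. At the point $(x,\xi)$ define
\[
\cL w=\sum_k\partial_k^2w+(w_x,b)+2r(w_\xi,b).
\]
Whatever $r$ and $P$ are, $\cL w\le0$ if $(x,\xi)$ is a local maximum point of $w$. The operator $\cL$ agrees with $L$ on functions of $x$ alone, and
\[
\cL(w\tilde w)=w\,\cL\tilde w+\tilde w\,\cL w+2\,\partial_kw\,\partial_k\tilde w.
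\]
Direct differentiation gives
\begin{align}
\cL|\xi|^2&=2\|J\sigma\|^2+4r(\xi,b),\label{Lxi}\\
\cL y_{(\xi)}&=Ly_{(\xi)}+2rLy+2y_{(\sigma_k)(P\sigma_k)}\qquad\text{for }y\in C^3(D).\label{Ly}
\end{align}

\begin{lemma}\label{ident}
We have
\begin{equation}\label{L1}
\cL u_{(\xi)}=cu_{(\xi)}-(G_x,\xi)+2rLu.
\end{equation}
If {\rm(G3)} holds, then also
\begin{equation}\label{L2}
\cL\uxx\le c\uxx+2K_2|\xi|^2+4rLu_{(\xi)}+2r^2u_{(\sigma_k)(\sigma_k)}-2u_{(\sigma_k)(P^2\sigma_k)}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\tr(a\,e^{-sP}\gamma e^{sP})=(\gamma e^{sP}\sigma_k,e^{sP}\sigma_k)$. Differentiating (G2) along $q=e^{sP}$ therefore gives $u_{(\sigma_k)(P\sigma_k)}=0$. Now \eqref{L1} follows from \eqref{Ly} and \eqref{basic}. Using the same cancellation,
\begin{align*}
\cL\uxx&=L\uxx+4u_{(\xi)(\sigma_k)(J\sigma_k)}+2u_{(J\sigma_k)(J\sigma_k)}+4ru_{(\xi)(b)}\\
&=L\uxx+4rLu_{(\xi)}+2r^2u_{(\sigma_k)(\sigma_k)}+4u_{(\xi)(\sigma_k)(P\sigma_k)}+2u_{(P\sigma_k)(P\sigma_k)}.
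\end{align*}
By (G2), $G$ vanishes along the curve
\[
Y(s)=\big(e^{-sP}u_{xx}(x+s\xi)e^{sP},\ u_x(x+s\xi),\ u(x+s\xi),\ x+s\xi\big).
\]
So at $s=0$ we have $G'Y''=-G''(Y',Y')\le2K_2|\xi|^2$ by (G3). Written out, this is
\[
(L-c)\uxx+4u_{(\xi)(\sigma_k)(P\sigma_k)}+2u_{(P\sigma_k)(P\sigma_k)}+2u_{(\sigma_k)(P^2\sigma_k)}\le2K_2|\xi|^2.
\]
Substituting it into the formula for $\cL\uxx$ gives \eqref{L2}.
\end{proof}

\section{Construction of the barrier}\label{sB}

\begin{lemma}\label{barrier}
There are $N_0=N_0(K_1,d)\ge1$ and a $C^2$ function $B$ on $D\times\Rd$, a quadratic form in $\xi$, such that
\begin{equation}\label{size}
|\xi|^2+\frac{\px^2}\psi\le B\le N_0\Big(|\xi|^2+\frac{\px^2}\psi\Big),
\end{equation}
and such that at each $(x,\xi)$ one can choose $r$ and $P$ with $\|P\|\le N_0|\xi|$ and
\begin{equation}\label{LB}
\cL B\le-|\xi|^2-r^2+N_0|\sigma^*B_\xi|^2.
\end{equation}
\end{lemma}

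\begin{proof}
In this proof $K$ depends only on $K_1$ and $d$, and not on the small parameter $\ve\in(0,1/2)$.

First, $|\psi_x|\ge1/2$ wherever $\psi$ is small. Indeed, if $|\psi_x(x)|<1/2$, then by \eqref{domain} $D$ contains a ball of radius $1/K$ about $x$. On this ball $L(\psi+|\cdot-x|^2/K)<0$, and the minimum principle gives $\psi(x)\ge1/K$. We take $\ve$ so small that $|\psi_x|\ge1/2$ where $\psi<\ve^3$.

\emph{The barrier.} Put $\theta=\ve^2$, $s_0=2^{-1/\theta}\ve^3$ and
\[
\beta(s)=(s+s_0)^{1-\theta},\qquad h(s)=\frac{(s+s_0)^\theta-s_0^\theta}{\ve},\qquad B=\beta(\psi)|\xi|^2+\frac{\px^2}{h(\psi)}.
\]
Then $\beta'>0>\beta''$, and
\begin{gather}
\beta h'=\ve,\qquad h''=-\ve\beta'/\beta^2,\label{p1}\\
1/h\le3\ve\beta'\quad\text{for }s\ge\ve^3,\label{p2}\\
\beta\le3\ve^3\beta',\qquad\beta'^2/|\beta''|\le2\ve\beta'\quad\text{for }0\le s<\ve^3.\label{p3}
\end{gather}
The last two lines follow from
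\[
h\beta'=\frac{1-\theta}\ve\Big[1-\Big(\frac{s_0}{s+s_0}\Big)^\theta\Big],\qquad\frac\beta{\beta'}=\frac{s+s_0}{1-\theta},\qquad\frac{\beta'}{|\beta''|}=\frac{s+s_0}\theta.
\]
From now on $\beta$, $h$ and their derivatives are evaluated at $\psi(x)$.

\emph{The choice of $r$ and $P$.} Put $t=\px/h$ and $J=h't\,I+E$. Here $E=0$ if $\psi\ge\ve^3$, while for $\psi<\ve^3$
\begin{equation}\label{E}
E=\frac{mn^*-nm^*-(m,n)I}{|n|^2},\qquad m=\psi_{xx}\xi,\quad n=\psi_x.
\end{equation}
In both cases $J$ has the form $rI+P$, and $\|E\|$, $\|P\|$ and $|r-h't|$ are at most $K|\xi|$. The vector $R=\psi_{xx}\xi+E^*\psi_x$ satisfies $|R|\le K|\xi|$, and it vanishes if $\psi<\ve^3$.

\emph{Computation of $\cL B$.} We have $\partial_k\px-t\,\partial_kh=(R,\sigma_k)$. By \eqref{Ly}, $\cL\px$ differs from $2h'tL\psi$ by at most $K|\xi|$. The chain rule and $L\psi\le-1$ give
\begin{align*}
\cL\frac{\px^2}h&=2t\,\cL\px-t^2\big(h'L\psi+h''|\sigma^*\psi_x|^2\big)+\frac2h|\sigma^*R|^2\\
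&\le-3h't^2+|h''|\,t^2|\sigma^*\psi_x|^2+K|t||\xi|+K|R|^2/h.
\end{align*}
By \eqref{Lxi} and the product rule,
\begin{align*}
\cL(\beta|\xi|^2)&=\big(\beta'L\psi+\beta''|\sigma^*\psi_x|^2\big)|\xi|^2+4\beta'\psi_{(\sigma_k)}(\xi,J\sigma_k)+2\beta\|J\sigma\|^2+4\beta r(\xi,b)\\
&\le-\beta'|\xi|^2+4\beta'h't\,(\sigma^*\psi_x,\sigma^*\xi)+K\ve h't^2+K|t||\xi|+K\Big(\beta+\frac{\beta'^2}{|\beta''|}\Big)\|E\||\xi|.
\end{align*}
Here we used $\beta h'=\ve$, $\|E\|\le K|\xi|$ and
\[
4\beta'\psi_{(\sigma_k)}(\xi,E\sigma_k)\le|\beta''||\sigma^*\psi_x|^2|\xi|^2+K\frac{\beta'^2}{|\beta''|}\|E\|^2.
\]
Let $y=t\sigma^*\psi_x$ and $z=\beta\sigma^*\xi$, so that $\sigma^*B_\xi=2(y+z)$. By \eqref{p1}, the terms containing $\sigma^*\psi_x$ in the two upper bounds add up to
\[
|h''|\big(|y|^2+4(y,z)\big)\le2|h''|\,|y+z|^2=\tfrac12|h''|\,|\sigma^*B_\xi|^2.
\]
With $\Theta=h't^2+\beta'|\xi|^2$ we have therefore shown that
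\begin{gather*}
\cL B\le-(1-K\ve)\Theta+\tfrac12|h''|\,|\sigma^*B_\xi|^2+K\mathcal R,\\
\mathcal R:=|t||\xi|+\frac{|R|^2}h+\Big(\beta+\frac{\beta'^2}{|\beta''|}\Big)\|E\||\xi|.
\end{gather*}

\emph{The remainder.} If $\psi\ge\ve^3$, then $E=0$, and $\mathcal R\le K|\xi|^2/h\le K\ve\Theta$ by \eqref{p2}. If $\psi<\ve^3$, then $R=0$ and, by \eqref{p1},
\[
|t||\xi|\le\ve h't^2+\ve^{-2}\beta|\xi|^2,
\]
so that \eqref{p3} again gives $\mathcal R\le K\ve\Theta$. We now fix $\ve=\ve(K_1,d)$ so small that
\[
\cL B\le-\tfrac12\Theta+\tfrac12|h''|\,|\sigma^*B_\xi|^2.
\]
For this $\ve$, the quantities $\beta$, $\beta'$, $h'$, $|h''|$ and $h/\psi$ lie between $1/N$ and $N$, where $N=N(K_1,d)$. In particular $|\xi|^2+r^2\le N\Theta$. Multiplying $B$ by a large constant gives \eqref{size} and \eqref{LB}.
\end{proof}

\section{Proof of Proposition \ref{apriori}}\label{sP}

At each maximum point below, $r$ and $P$ are those of Lemma \ref{barrier}.

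\begin{proof}[Proof of part {\rm(i)}]
On $D\times\Rd$ consider
\[
w=u_{(\xi)}+u^2-N_0B-N_1\psi,
\]
where $N_1>0$ is to be chosen. Suppose that $w$ attains its supremum at some $(x,\xi)$. Then $w_\xi=0$ there, which means that $u_x=N_0B_\xi$. Hence $u_{(\xi)}=2N_0B\ge0$, and \eqref{L1} and \eqref{basic} give
\begin{align*}
\cL u_{(\xi)}&\ge-N(|\xi|+|r|),\\
\cL u^2&=2|\sigma^*u_x|^2+2uLu\ge2N_0^2|\sigma^*B_\xi|^2-N.
\end{align*}
The square in the second line absorbs the one in \eqref{LB}, so
\[
0\ge\cL w\ge|\xi|^2+r^2-N(|\xi|+|r|+1)+N_1.
\]
We fix $N_1=N_1(K_1,d)$ so large that this is impossible.

Now take a maximizing sequence for $w$. Since $u_x$ is bounded and $B\ge|\xi|^2$, both $\xi$ and $B$ are bounded along it. So a subsequence converges to some $(x,\xi)$, necessarily with $x\in\partial D$, and $\px(x)=0$ by \eqref{size}. Thus $\xi$ is tangential, $u_{(\xi)}(x)=g_{(\xi)}(x)$, and
\[
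\sup w\le K_1|\xi|+K_1^2-|\xi|^2\le N.
\]
It follows that $u_{(\xi)}\le N_0B+N$ everywhere. Replacing $\xi$ by $\pm\xi/\sqrt{B(x,\xi)}$, we get $|u_{(\xi)}|\le N\sqrt B$, which is \eqref{e1}.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
By \eqref{mp}, $|u-g|\le N\psi$. Hence on $\partial D$ we have $(u-g)_x=\nu\psi_x$ with $|\nu|\le N$. Applying \eqref{mp} to the derivatives of $u$ and using \eqref{basic}, we obtain $|u_x|\le N$ in $D$. Differentiating $u-g=\psi=0$ twice along a curve in $\partial D$ gives $(u-g)_{(\xi)(\xi)}=\nu\psi_{(\xi)(\xi)}$ for tangential $\xi$. Therefore
\begin{equation}\label{tang}
|\uxx|\le N|\xi|^2\quad\text{if }x\in\partial D\text{ and }\px(x)=0.
\end{equation}

Put
\[
Q=|u_x|^2|\xi|^2-\uxx,\qquad M=\sup_{x\in D,\ |\xi|=1}\frac QB<\infty.
\]
By \eqref{size} it suffices to show that $M\le N$, and we may assume that $M\ge8N_0$. If a maximizing sequence converges to $(x,\xi)$ with $x\in\partial D$, then $B$ is bounded along it. In that case $\px(x)=0$, and $M\le Q(x,\xi)\le N$ by \eqref{tang}.

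Otherwise $w=Q-MB$ attains its maximum over $D\times\Rd$, namely zero, at a point $(x,\xi)$ with $|\xi|=1$. We work at this point and put $T=\|u_{xx}\sigma\|$. The condition $w_\xi=0$ reads $MB_\xi=2|u_x|^2\xi-2u_{xx}\xi$. So $M|\sigma^*B_\xi|\le2T+N$, and \eqref{LB} gives
\begin{equation}\label{f1}
-M\cL B\ge M(1+r^2)-\frac{N_0}M(2T+N)^2\ge M(1+r^2)-T^2-N.
\end{equation}
By \eqref{basic}, $L|u_x|^2=2T^2+2u_{x^i}Lu_{x^i}\ge2T^2-N$. The product rule, \eqref{Lxi} and $\|J\|\le N(1+|r|)$ then give
\begin{equation}\label{f2}
\cL\big(|u_x|^2|\xi|^2\big)\ge2T^2-N(1+|r|)(1+T).
\end{equation}
Finally we estimate the right-hand side of \eqref{L2}. Since $w=0$, we have $\uxx\le|u_x|^2\le N$. By \eqref{basic}, both $Lu_{(\xi)}$ and $u_{(\sigma_k)(\sigma_k)}=Lu-u_{(b)}$ are bounded by $N$ in absolute value. Also $|u_{(\sigma_k)(P^2\sigma_k)}|\le NT$. Hence
\begin{equation}\label{f3}
-\cL\uxx\ge-N(1+r^2+T).
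\end{equation}
Adding \eqref{f1}--\eqref{f3}, we find
\[
0\ge\cL w\ge T^2-N(1+|r|)T+(M-N)(1+r^2).
\]
Completing the square in $T$ gives $M\le N$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s2}

Suppose first that the payoffs are as in Lemma \ref{approx}. Letting $\delta\to0$, we see that $v$ is locally Lipschitz and that $|v-g|\le N\psi$, so $v\in C(\bar D)$. The gradients $u^\delta_x$ converge to $v_x$ weak-$*$ on compact sets. Hence \eqref{e1} holds, with a constant that does not depend on $K_2$.

In the general case, extend $g$ to $\Rd$ with the same Lipschitz norm. For $0<\eta<1$ let $\tilde g$ be its mollification at scale $\eta$, and put
\[
\tilde f^\alpha(x)=\sup_{y\in D}\Big[f^\alpha(y)-K_0\sqrt{|x-y|^2+\eta^2}\Big].
\]
Then $\tilde f^\alpha$ is $K_0$-Lipschitz, $|\tilde f^\alpha-f^\alpha|\le K_0\eta$ in $D$, and $\tilde f^\alpha+K_0\eta^{-1}|x|^2$ is convex. Assumption \ref{a2} is preserved, because the suprema over $y$ and $\alpha$ commute. The first case, with $2K_0$ in place of $K_0$, shows that the corresponding value function $\tilde v$ belongs to $C(\bar D)$ and satisfies \eqref{e1} with $N$ independent of $\eta$. By \eqref{stab}, $\tilde v\to v$ uniformly on $\bar D$ as $\eta\to0$, and the theorem follows. \qed

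\section{Proof of Theorem \ref{t3}}\label{s3}

\emph{Regularity and convexity.} Lemma \ref{mu} gives $\mu>0$. Extend $g$ to $\Rd$ with $C^{1,1}$ norm at most $N$, and apply Lemma \ref{approx} with $K_0$ enlarged accordingly. The functions $u^\delta$ are bounded in $C^{1,1}$ on compact subsets of $D$, their gradients are at most $N$, and they converge to $v$. Hence $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, $v=g$ on $\partial D$, and \eqref{e3} holds. The lower bound in \eqref{e3} also passes to the limit, in the sense of distributions, on every segment in $D$. Together with \eqref{log}, this gives the assertion about \eqref{e2}.

\emph{The equation.} At almost every $x_0\in D$, $v$ has a second order Taylor polynomial $V$. For $\eta>0$, the function $v-V-\eta|x-x_0|^2$ has a strict local maximum at $x_0$. So $u^\delta-V-\eta|x-x_0|^2$ has local maxima at points $x_\delta\to x_0$. Since $F$ is continuous and nondecreasing in $\gamma$, and $F[u^\delta](x_\delta)\to0$, we get
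\[
F(v_{xx}+2\eta I,v_x,v,x_0)\ge0\quad\text{at }x_0.
\]
Letting $\eta\to0$ gives $F[v](x_0)\ge0$. The same argument with minima gives $F[v](x_0)\le0$.

\emph{Uniqueness.} We use Bony's maximum principle \cite{Bo} in the following form, which also follows from \cite[Lemma A.3]{CIL}. \emph{If $w\in C^{1,1}$ has a local maximum at $x_0$, then outside any given null set there are points $x_n\to x_0$ at which $w_{xx}(x_n)\le o(1)I$.}

Let $v_1,v_2\in C^{1,1}_{loc}(D)\cap C(\bar D)$ be two solutions, and let $\eta>0$. Suppose that $w=v_1-v_2-\eta\psi$ has a positive maximum, necessarily at some $x_0\in D$. Choose the $x_n$ among the points where both equations hold. As $w_x(x_n)\to0$ and $w(x_n)>0$ for large $n$, at $x_n$ we have
\[
0=F[v_1]-F[v_2]\le\sup_{\alpha\in A}(L^\alpha-c^\alpha)(w+\eta\psi)\le o(1)-\eta,
\]
a contradiction. Thus $v_1-v_2\le\eta\psi$ for every $\eta>0$, and by symmetry $v_1=v_2$. \qed

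\end{document}
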